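\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[breaklinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\geq}{\geqslant}
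\renewcommand{\leq}{\leqslant}
\DeclareMathOperator{\TN}{TN}
\DeclareMathOperator{\TP}{TP}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Multivariate transforms of total positivity: a short proof]
{A short proof of the classification of multivariate transforms of total positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Damase and Khare [arXiv, 2024] determined the functions of several variables that carry totally nonnegative (TN) or totally positive (TP) kernels of prescribed orders to a kernel of the same kind and of a prescribed order, both with and without symmetry. We give a short, self-contained proof of all four classifications. Two rank-one tests show that a TN transform is multiplicative, and one list of symmetric matrices then determines its exponents. The TP theorems follow from the TN ones, because an explicit Gaussian sum approximates any TN matrix from above by restrictions of TP kernels on the whole plane. This works for infinite order too, and so removes a finiteness hypothesis from the TP theorems. We also correct the symmetric classifications at order $3$, where mixed powers occur only on a three-point domain.
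\end{abstract}

\maketitle

\section{Introduction and main results}

A kernel on a product of two totally ordered sets is \emph{totally positive} when all of its minors, with rows and columns taken in increasing order, are positive. It is \emph{totally nonnegative} when they are all nonnegative. Such kernels are basic objects in analysis and statistics \cite{Karlin}, in matrix theory \cite{Pinkus}, and in algebraic combinatorics \cite{FZ}.

It is an old problem to find the functions that respect a given kind of positivity when applied entry by entry. For positive semidefinite matrices of all sizes, the answer is the class of power series with nonnegative coefficients, by work of Schur \cite{Schur}, Schoenberg \cite{Schoenberg} and Rudin \cite{Rudin}. FitzGerald--Micchelli--Pinkus \cite{FMP} treated functions of several variables. Total positivity is much more rigid, as the following works show.
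\begin{itemize}
\item Johnson--Walch \cite{JW} and Fallat--Johnson--Sokal \cite{FJS} studied entrywise powers and products of totally nonnegative matrices.
\item Belton--Guillot--Khare--Putinar \cite{BGKP} found all preservers in one variable, and Choudhury--Yadav \cite{CY} extended the matrix results to sign regularity.
\item Damase--Khare \cite{DK} solved the problem for several variables, with the input and output orders chosen independently.
\end{itemize}
This paper gives an elementary proof of the theorems in \cite{DK}. We first fix notation and state them.

\begin{definition}
Let $X,Y$ be nonempty totally ordered sets, and let $1\leq k\leq\infty$.
\begin{enumerate}
\item For a kernel $K:X\times Y\to\R$ and increasing $r$-tuples $\bx$ in $X$ and $\by$ in $Y$, put $K[\bx;\by]:=(K(x_u,y_v))_{u,v=1}^r$. Its determinant is a \emph{minor of order $r$}.
\item $K$ is $\TN^{(k)}$ if its minors of order at most $k$ are nonnegative, and $\TP^{(k)}$ if they are positive. These classes are denoted by $\TN^{(k)}_{X\times Y}$ and $\TP^{(k)}_{X\times Y}$. The superscript is dropped when $k=\infty$. A matrix is a kernel on finite sets.
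\item For a tuple $\bK=(K_1,\dots,K_p)$ of kernels and a function $F$ of $p$ variables, $F[\bK]$ is the kernel $(x,y)\mapsto F(K_1(x,y),\dots,K_p(x,y))$.
\end{enumerate}
\end{definition}

Throughout, we fix $X$, $Y$, an integer $p\geq1$, and orders $1\leq k_1,\dots,k_p,l\leq\infty$, and we write
\[
[p]:=\{1,\dots,p\},\qquad \cN:=\min\{|X|,|Y|,l\}\in\mathbb{Z}_{>0}\cup\{\infty\}.
\]
Products, powers and inequalities of vectors are coordinatewise; in particular $\bs<\bt$ means $s_j<t_j$ for every $j$. We write $A\circ B$ and $A^{\circ\alpha}$ for entrywise products and powers, and $\one$ for a vector or matrix of ones. For $\alpha\geq0$, let $h_\alpha(t):=t^\alpha$ if $t>0$, and $h_\alpha(0):=0$. Thus $h_0$ is the Heaviside function.

\begin{question}\label{Q}
Call $F:[0,\infty)^p\to[0,\infty)$ a \emph{$\TN$ transform} if $F[\bK]\in\TN^{(l)}_{X\times Y}$ whenever $K_j\in\TN^{(k_j)}_{X\times Y}$ for all $j$. Define \emph{$\TP$ transforms} $F:(0,\infty)^p\to(0,\infty)$ in the same way, with $\TP$ in place of $\TN$. Which functions are these?
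\end{question}

\begin{theorem}[$\TN$ case]\label{TTN}
The $\TN$ transforms are exactly the following functions.
\begin{enumerate}
\item If $\cN=1$: all functions $[0,\infty)^p\to[0,\infty)$.
\item If $\cN=2$: the products $c\prod_{j\in J}h_{\alpha_j}(t_j)$, where $c\geq0$, $J\subseteq[p]$, and $\alpha_j\geq0$, $k_j\geq2$ for all $j\in J$.
\item If $\cN=3$: the nonnegative constants, and $ct_j^\alpha$ with $c>0$, $\alpha\geq1$, $k_j\geq3$.
\item If $4\leq\cN\leq\infty$: the nonnegative constants, and $ct_j$ with $c>0$, $k_j\geq\cN$.
\end{enumerate}
\end{theorem}

\begin{theorem}[$\TP$ case]\label{TTP}
If $\cN\geq2$, assume that a $\TP^{(2)}$ kernel on $X\times Y$ exists. The $\TP$ transforms are exactly the following functions.
\begin{enumerate}
\item If $\cN=1$: all functions $(0,\infty)^p\to(0,\infty)$.
\item If $\cN=2$: the products $c\prod_{j\in J}t_j^{\alpha_j}$, where $c>0$, $\emptyset\neq J\subseteq[p]$, and $\alpha_j>0$, $k_j\geq2$ for all $j\in J$.
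\item If $\cN=3$: the functions $ct_j^\alpha$ with $c>0$, $\alpha\geq1$, $k_j\geq3$.
\item If $4\leq\cN\leq\infty$: the functions $ct_j$ with $c>0$, $k_j\geq\cN$.
\end{enumerate}
\end{theorem}

\subsection{Tuples of symmetric kernels}

Now take $Y=X$. If only symmetric kernels $K_j$ are allowed in Question~\ref{Q}, we speak of \emph{symmetric $\TN$ transforms} and \emph{symmetric $\TP$ transforms}. New functions appear on domains with two, three or four points.

\begin{definition}
A nonnegative function $F$ on $[0,\infty)^p$ or $(0,\infty)^p$ is \emph{multiplicatively mid-convex} if $F(\sqrt{\bt\bt'})^2\leq F(\bt)F(\bt')$ for all $\bt,\bt'$. It is \emph{jointly non-decreasing} if $\bs<\bt$ implies $F(\bs)\leq F(\bt)$, and \emph{jointly increasing} if $\bs<\bt$ implies $F(\bs)<F(\bt)$.
\end{definition}

\begin{theorem}[Symmetric $\TN$ case]\label{TSTN}
The symmetric $\TN$ transforms are exactly the following functions.
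\begin{enumerate}
\item If $|X|=\cN=2$: the nonnegative, jointly non-decreasing, multiplicatively mid-convex functions on $[0,\infty)^p$ that are independent of every $t_j$ with $k_j=1$. These are continuous on $(0,\infty)^p$.
\item If $|X|=\cN=3$: the products $c\prod_{j\in J}t_j^{\alpha_j}$, where $c\geq0$, $J\subseteq[p]$, and $\alpha_j\geq1$, $k_j\geq3$ for all $j\in J$.
\item If $|X|=\cN=4$: the nonnegative constants, and $ct_j^\alpha$ with $c>0$, $\alpha\in\{1\}\cup[2,\infty)$, $k_j\geq4$.
\item In every other case: the functions listed in Theorem~\ref{TTN}.
\end{enumerate}
\end{theorem}

\begin{theorem}[Symmetric $\TP$ case]\label{TSTP}
If $\cN\geq2$, assume that a $\TP^{(2)}$ kernel on $X\times X$ exists. The symmetric $\TP$ transforms are exactly the following functions.
\begin{enumerate}
\item If $|X|=\cN=2$: the positive, jointly increasing, multiplicatively mid-convex functions on $(0,\infty)^p$ that are independent of every $t_j$ with $k_j=1$. These are continuous.
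\item If $|X|=\cN\in\{3,4\}$: the nonconstant functions in Theorem~\ref{TSTN}(2) and~(3) respectively, restricted to $(0,\infty)^p$.
\item In every other case: the functions listed in Theorem~\ref{TTP}.
\end{enumerate}
\end{theorem}

\begin{remark}
These are Theorems 1.4, 1.6, 1.9 and 1.10 of \cite{DK} (version of November 2024), regrouped and with three changes.
\begin{enumerate}
\item For infinite domains and $4\leq l<\infty$, the $\TP$ theorems of \cite{DK} assume that every $k_j$ is finite. We do not need this.
\item For symmetric kernels, \cite{DK} allows the mixed powers of Theorem~\ref{TSTN}(2) whenever $\cN=3$. This fails when $|X|\geq4$ and $l=3$: the two symmetric $\TN$ matrices in \eqref{Epair} below have an entrywise product with a $3\times3$ minor equal to $-2$. The obstruction goes back to \cite[Example 4.4]{FJS}, which \cite{DK} applies only for $\cN\geq4$.
\item The existence of a $\TP^{(2)}$ kernel is tacit in \cite{DK}, and it cannot be omitted. If $\cN\geq2$ and there is no such kernel, then every $F$ is vacuously a transform when some $k_j\geq2$, and no $F$ is a transform when all $k_j=1$.
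\end{enumerate}
\end{remark}

The proof in \cite{DK} starts from the univariate classification and builds up $F$ by induction on $p$, with a separate analysis of the boundary of the orthant. Its $\TP$ part uses measure theory, P\'olya frequency functions, several embedding and approximation theorems, and results on powers of the Jain--Karlin--Schoenberg kernel. Three observations let us do without all of this.
\begin{itemize}
\item The identity $F(\bs)F(\bt)=F(\one)F(\bs\bt)$, obtained for $p=1$ in \cite{BGKP}, holds directly for vectors in the closed orthant. It separates the variables and settles the boundary at once.
\item All the test matrices can be chosen symmetric. A single argument then gives the necessary conditions with and without symmetry.
\item Adjoining an infinite identity block before Gaussian smoothing yields $\TP$ approximations of any order in one step, and they converge from above. So each $\TP$ transform gives rise to a $\TN$ transform, with no need to prove continuity first.
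\end{itemize}
Borrowed examples and arguments are credited where they appear. Beyond calculus and basic linear algebra, we use only four classical facts:
\begin{itemize}
\item the Cauchy--Binet formula;
\item the linearity of monotone additive functions on $\R$;
\item the Schur product theorem \cite{Schur}: if $A,B$ are positive semidefinite (respectively, positive definite), then so is $A\circ B$;
\item the total positivity of $e^{xy}$ on $\R\times\R$ \cite{Karlin,Pinkus}. In particular, the Vandermonde matrix $(v^{u-1})_{u,v=1}^m$ is $\TP$, and so is the Gaussian kernel $e^{-\sigma(x-y)^2}=e^{-\sigma x^2}e^{2\sigma xy}e^{-\sigma y^2}$ for every $\sigma>0$.
\end{itemize}

When $\cN=1$ the only relevant minors are single entries, and all four theorems are trivial. \emph{From now on $\cN\geq2$.} Sections~\ref{STN}--\ref{SSTP} take up the four theorems in turn.

\section{Transforms of totally nonnegative kernels}\label{STN}

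We start by recording which tests a transform has to pass. The extra parameter $\cM$ equals $\cN$ in this section; it is there so that Section~\ref{SSTN} can reuse the argument.

\begin{definition}
A \emph{test tuple of size $m\geq 2$} is a tuple $\bA=(A_1,\dots,A_p)$ of symmetric $m\times m$ matrices such that each $A_j$ is $\TN^{(k_j)}$. Let $1\leq\cM\leq\cN$. A function $F:[0,\infty)^p\to[0,\infty)$ is \emph{$(\cM,\cN)$-admissible} if, for every such tuple,
\begin{itemize}
\item[(a)] $\det F[\bA]\geq0$ when $m\leq\cN$, and
\item[(b)] all minors of $F[\bA]$ of order $m-1$ are nonnegative when $m-1\leq\cM$.
\end{itemize}
\end{definition}

Extending a $\TN^{(k)}$ kernel by zero to a larger domain keeps it $\TN^{(k)}$, since each new minor has a zero row or column. Apply this to the matrices $A_j$ for (a), and to their submatrices of order $m-1$ for (b). It follows that \emph{every $\TN$ transform is $(\cN,\cN)$-admissible}.

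The next lemma will force the orders $k_j$ to be large.

\begin{lemma}\label{Lorder}
For each integer $m\geq2$ and real $\alpha>0$, there is a symmetric $m\times m$ matrix $A$ which is $\TP^{(m-1)}$ and has $\det A^{\circ\alpha}<0$.
\end{lemma}

\begin{proof}
For $m=2$ take $\left(\begin{smallmatrix}1&2\\2&1\end{smallmatrix}\right)$. For $m\geq3$, let $D$ be the matrix of size $m-1$ given by induction for the exponent $1$, and let $V=(v^{u-1})_{u,v=1}^m$. As the first row of $V$ is $\one$, we have
\[
A:=V^T(1\oplus\eps D)V=\one+\eps B
\]
with $B$ independent of $\eps$. By Cauchy--Binet, a minor of $A$ of order $r<m$ equals $\gamma\eps^{r-1}+O(\eps^r)$. Here $\gamma$ is a nonempty sum of products of two minors of $V$ and one minor of $D$ of order $r-1\leq m-2$ (the empty minor being $1$). So $\gamma>0$, and $A$ is $\TP^{(m-1)}$ for small $\eps>0$.

Next, $A^{\circ\alpha}=\one+\alpha\eps B+O(\eps^2)$. Subtracting the first row from the others gives
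\[
\det A^{\circ\alpha}=\delta\,(\alpha\eps)^{m-1}+O(\eps^m),
\]
where $\delta$ depends only on $B$. The case $\alpha=1$ shows that $\delta=(\det V)^2\det D<0$. Hence any sufficiently small $\eps>0$ works.
\end{proof}

We can now derive all the necessary conditions together.

\begin{proposition}\label{Ptests}
Let $F$ be $(\cM,\cN)$-admissible and not identically zero.
\begin{enumerate}
\item $F$ is multiplicatively mid-convex, non-decreasing in each variable, and independent of every $t_j$ with $k_j=1$.
\end{enumerate}
If $\cM\geq2$, then moreover:
\begin{enumerate}
\setcounter{enumi}{1}
\item $F(\bt)=c\prod_{j\in J}h_{\alpha_j}(t_j)$, with $c>0$, $J\subseteq[p]$, and $\alpha_j\geq0$, $k_j\geq2$ for $j\in J$.
\item If $\cN\geq3$, then $\alpha_j\geq1$ and $k_j\geq\cN$ for all $j\in J$.
\item If $\cM\geq3$, then $|J|\leq1$.
\item If $\cN\geq4$, then $\alpha_j\notin(1,2)$ for all $j\in J$.
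\item If $\cM\geq4$, then $\alpha_j=1$ for all $j\in J$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $\bs,\bt,\bt'\in[0,\infty)^p$ satisfy $s_j^2\leq t_jt_j'$ for all $j$ with $k_j\geq2$. The matrices $\left(\begin{smallmatrix}t_j&s_j\\s_j&t_j'\end{smallmatrix}\right)$ form a test tuple, so $F(\bs)^2\leq F(\bt)F(\bt')$. Taking $\bs=\sqrt{\bt\bt'}$ gives mid-convexity, and taking $\bt'=\bt$ gives the other two claims.

\smallskip
(2) For $\bs,\bt\in[0,\infty)^p$, use the rank-one matrices $A_j=w_jw_j^T$, first with $w_j=(s_j,1,t_j)^T$ and then with $w_j=(1,s_j,t_j)^T$. In rows $1,2$, and in columns $2,3$ and $1,3$ respectively, they have the submatrices
\[
\begin{pmatrix}s_j&s_jt_j\\1&t_j\end{pmatrix},\qquad
\begin{pmatrix}1&t_j\\s_j&s_jt_j\end{pmatrix}.
\]
Condition (b) gives two opposite inequalities, so
\[
F(\bs)F(\bt)=F(\one)F(\bs\bt).
\]
As $F\not\equiv0$, we have $c:=F(\one)>0$, and $F/c$ is multiplicative. Therefore $F(\bt)=c\prod_jf_j(t_j)$, where $f_j(t):=F(1,\dots,1,t,1,\dots,1)/c$ is multiplicative and non-decreasing, with $f_j(1)=1$. Since $f_j(t)f_j(1/t)=1$, the function $u\mapsto\log f_j(e^u)$ is well defined. It is additive and non-decreasing, so $f_j(t)=t^{\alpha_j}$ for $t>0$, with $\alpha_j\geq0$. Finally, $f_j(0)=f_j(0)f_j(t)$ shows that $f_j\equiv1$ or $f_j=h_{\alpha_j}$. Put $J:=\{j:f_j\not\equiv1\}$. By (1), $k_j\geq2$ for $j\in J$.

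\smallskip
For the remaining parts we may assume $c=1$. Every slot of a test tuple that we do not mention is filled with the matrix $\one$. So placing $A$ in a slot $j\in J$ produces $h_{\alpha_j}[A]$.

\smallskip
(3) The following matrix, a rescaling of one used in \cite[Section 3]{BGKP}, is $\TN$:
\[
T:=\begin{pmatrix}1&1&0\\1&2&1\\0&1&1\end{pmatrix}.
\]
We have $\det h_\alpha[T]=2^\alpha-2$ for all $\alpha\geq0$, so (a) gives $\alpha_j\geq1$. If $k_j<\cN$, then the matrix of Lemma~\ref{Lorder} with $m=k_j+1$ and $\alpha=\alpha_j$ violates (a).

\smallskip
(4) Suppose $i\neq j$ both lie in $J$. We use a variant of \cite[Example 4.4]{FJS}:
\begin{equation}\label{Epair}
A_i=\begin{pmatrix}1&1&1&1\\1&1&1&1\\1&1&2&2\\1&1&2&2\end{pmatrix},\qquad
A_j=\begin{pmatrix}1&1&1&0\\1&2&2&1\\1&2&2&1\\0&1&1&1\end{pmatrix}.
\end{equation}
These are the rows and columns $(1,1,2,2)$ and $(1,2,2,3)$ of $T$, so both are $\TN$. Put $a=2^{\alpha_i}$ and $b=2^{\alpha_j}$; then $a>1$ by (3). The upper right $3\times3$ minor of $F[\bA]$ is
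\[
\det\begin{pmatrix}1&1&0\\b&b&1\\b&ab&a\end{pmatrix}=b(1-a)<0,
\]
contrary to (b).

\smallskip
(5) Let $\hat v:=\max(v-2,0)$, and let $C$ be the $3\times5$ matrix with columns $(1,v,\hat v)^T$ for $v=0,\dots,4$. Its $2\times2$ minors are nonnegative because $v$, $\hat v$ and $\hat v/v$ are non-decreasing. Its $3\times3$ minors are nonnegative because $\hat v$ is convex. Thus $C$ is $\TN$, and by Cauchy--Binet so are $C^T\diag(1,\eps,0)C$ and $C^T\diag(1,\eps,\eps)C$ for $\eps>0$. This gives two symmetric $\TN$ matrices:
\[
R:=(1+\eps uv)_{u,v=0}^3,\qquad S:=\bigl(1+\eps(uv+\hat u\hat v)\bigr)_{u,v=0}^4.
\]
The first is the test matrix of FitzGerald--Horn \cite{FH}. For small $\eps$, the entries of $R^{\circ\alpha}$ are $\sum_{r=0}^6\binom\alpha r\eps^ru^rv^r+O(\eps^7)$, with $0^0=1$. In the Cauchy--Binet expansion, the lowest-order term comes from $r=0,1,2,3$. Hence
\[
\det R^{\circ\alpha}=\bigl(\det(u^r)_{u,r=0}^3\bigr)^2\,\alpha\binom\alpha2\binom\alpha3\eps^6+O(\eps^7).
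\]
If $1<\alpha<2$, this is negative for small $\eps$, contrary to (a).

\smallskip
(6) Let $\rho_0,\dots,\rho_3$ be the rows $u=0,\dots,3$ of $S^{\circ\alpha}$, restricted to the columns $v=1,\dots,4$. Then $\rho_0=\one$ and
\begin{align*}
\rho_1-\rho_0&=\alpha\eps\,v+O(\eps^2),\\
\rho_2-2\rho_1+\rho_0&=\alpha(\alpha-1)\eps^2\,v^2+O(\eps^3),\\
\rho_3-3\rho_1+2\rho_0&=\alpha\eps\,\hat v+O(\eps^2).
\end{align*}
So the minor formed by these rows is
\[
\alpha^3(\alpha-1)\eps^4\det\begin{pmatrix}1&1&1&1\\1&2&3&4\\1&4&9&16\\0&0&1&2\end{pmatrix}+O(\eps^5)
=-2\alpha^3(\alpha-1)\eps^4+O(\eps^5).
\]
Now (b) excludes $\alpha_j>1$, and (3) gives $\alpha_j=1$.
\end{proof}

\begin{remark}
The matrix $S$ does the work of both Examples 5.8 and 5.10 in \cite{FJS}. A closely related nonsymmetric $4\times4$ matrix, with the same leading term, appears in \cite[Section 2]{CY}.
\end{remark}

The converse has one nontrivial case. It is due to Johnson--Walch \cite[Theorem 4.2]{JW}; see also \cite[Theorem 5.2]{FJS}. We include a proof by convexity.

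\begin{lemma}\label{L3}
If $A$ is a $3\times3$ $\TP$ matrix and $\alpha\geq1$, then $A^{\circ\alpha}$ is $\TP$.
\end{lemma}

\begin{proof}
Only the determinant needs an argument. After multiplying rows and columns by positive numbers, we may assume
\[
A=\begin{pmatrix}1&1&1\\1&1+a&1+b\\1&1+c&1+d\end{pmatrix}.
\]
Total positivity gives $0<a<\min(b,c)$ and $ad>bc$. With $\varphi(t):=(1+t)^\alpha-1$, we have $\det A^{\circ\alpha}=\varphi(a)\varphi(d)-\varphi(b)\varphi(c)$. The function $g(u):=\log\varphi(e^u)$ has derivative
\[
g'(u)=\alpha\,\frac{1-w}{1-w^\alpha}>0,\qquad w:=\frac1{1+e^u}.
\]
Since $w^\alpha$ is convex, the slope $(1-w^\alpha)/(1-w)$ is non-decreasing in $w$. As $w$ decreases with $u$, the function $g$ is convex. Strict monotonicity and then convexity of $g$ give
\[
\frac{\varphi(d)}{\varphi(c)}>\frac{\varphi(c\cdot b/a)}{\varphi(c)}\geq\frac{\varphi(a\cdot b/a)}{\varphi(a)}=\frac{\varphi(b)}{\varphi(a)}.\qedhere
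\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TTN}]
By Proposition~\ref{Ptests} with $\cM=\cN$, every $\TN$ transform is on the list.

Conversely, only minors of order at most $\cN$ have to be checked, so constants and the listed functions $ct_j$ are transforms. For $\cN=2$, each $h_\alpha$ is multiplicative and non-decreasing. It therefore preserves the inequality $a_{11}a_{22}\geq a_{12}a_{21}$, and we multiply these inequalities over $j\in J$. For $\cN=3$, apply Lemma~\ref{L3} and pass to the limit, using that every $\TN$ matrix is a limit of $\TP$ matrices. This is Whitney's theorem \cite{Whitney}; it is also a special case of Lemma~\ref{Lapprox} below, whose proof does not use this section.
\end{proof}

\section{Transforms of totally positive kernels}\label{STP}

Extension by zero is not available for $\TP$ kernels, and the following lemma replaces it. Gaussian smoothing is the classical tool for this purpose. It underlies Whitney's theorem, its version for kernels of finite order \cite[Theorem 1.2]{BGKP}, and its version for P\'olya frequency sequences \cite{Salazar}. Smoothing alone cannot raise the rank, so we first adjoin an identity block, which supplies positive minors of every order.

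\begin{lemma}\label{Lapprox}
Let $1\leq k\leq\infty$, let $Z\subset\R$ be finite and nonempty, and let $A\in\TN^{(k)}_{Z\times Z}$. There are kernels $K^{(n)}\in\TP^{(k)}_{\R\times\R}$, symmetric if $A$ is, such that for all $x,y\in Z$,
\[
K^{(n)}(x,y)>A(x,y)\qquad\text{and}\qquad\lim_{n\to\infty}K^{(n)}(x,y)=A(x,y).
\]
\end{lemma}

\begin{proof}
Let $Z'$ be the set of integers greater than $\max Z$, and define $B:=A\oplus\Id$ on $(Z\cup Z')^2$. Each minor of $B$ is $0$, $1$, or a minor of $A$ of no greater order. So $B$ is $\TN^{(k)}$. With $G_n(x,y):=e^{-n(x-y)^2}$ for $n\geq1$, put
\begin{equation}\label{Egauss}
K^{(n)}(x,y):=\sum_{z,w\in Z\cup Z'}G_n(x,z)\,B(z,w)\,G_n(w,y).
\end{equation}
The series converges for all real $x,y$, and it is symmetric if $A$ is.

Fix increasing $r$-tuples $\bx,\by$ of reals, with $r\leq k$. Truncate \eqref{Egauss} to the first $m\geq|Z|+r$ points of $Z\cup Z'$. By Cauchy--Binet, the minor of the truncated kernel at $(\bx,\by)$ is
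\[
\sum_{\bz,\bw}\det G_n[\bx;\bz]\,\det B[\bz;\bw]\,\det G_n[\bw;\by],
\]
summed over increasing $r$-tuples among those points. All the terms are nonnegative. The term in which $\bz=\bw$ consists of the first $r$ points of $Z'$ is positive and independent of $m$. Letting $m\to\infty$ gives $\det K^{(n)}[\bx;\by]>0$.

Finally, let $x,y\in Z$. The term $(z,w)=(x,y)$ of \eqref{Egauss} equals $A(x,y)$. The other terms have a positive finite sum, and each decreases to $0$ as $n\to\infty$. So their sum tends to $0$.
\end{proof}

Since the approximation is from above, monotonicity is enough to pass to the limit. For $F:(0,\infty)^p\to(0,\infty)$, define
\[
F^+(\bt):=\inf\{F(\bs):\bs>\bt\},\qquad\bt\in[0,\infty)^p.
\]
A similar one-sided limit is used in \cite[Section 4]{DK} to prove continuity. Here it carries the whole $\TP$ problem over to the $\TN$ problem.

\begin{proposition}\label{Ptransfer}
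Suppose $\TP^{(2)}_{X\times Y}\neq\emptyset$, and let $F$ be a $\TP$ transform. Then:
\begin{enumerate}
\item $F$ is jointly increasing;
\item $F^+$ is a $\TN$ transform;
\item $F=F^+$ at every point of $(0,\infty)^p$ where $F^+$ is continuous.
\end{enumerate}
If $Y=X$, the same holds with symmetric transforms throughout.
\end{proposition}

\begin{proof}
Choose $L\in\TP^{(2)}_{X\times Y}$ and points $x_1<x_2$ in $X$ and $y_1<y_2$ in $Y$. As in \cite[Lemma 4.5]{BGKP}, the maps $x\mapsto L(x,y_2)/L(x,y_1)$ and $y\mapsto L(x_2,y)/L(x_1,y)$ are strictly increasing. After affine changes of variable, we may therefore regard $X$ and $Y$ as subsets of $\R$ that both contain $0$ and $1$. In the symmetric case we use the same embedding for both copies of $X$.

(1) Let $\mathbf{0}<\bs<\bt$. The Gaussian kernels $K_j(x,y):=t_j(s_j/t_j)^{(x-y)^2}$ are symmetric and $\TP$. The minor of $F[\bK]$ on $\{0,1\}^2$ is $F(\bt)^2-F(\bs)^2$, so this number is positive.

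(2) If $\bt^{(n)}>\bt$ and $\bt^{(n)}\to\bt$, then for each $\bs>\bt$ we eventually have $F^+(\bt)\leq F(\bt^{(n)})<F(\bs)$, by (1). Hence
\begin{equation}\label{Elimit}
F(\bt^{(n)})\to F^+(\bt).
\end{equation}
Now let $K_j\in\TN^{(k_j)}_{X\times Y}$ for all $j$, and fix increasing $r$-tuples $\bx$ in $X$ and $\by$ in $Y$ with $r\leq l$. Let $Z$ be the set of all entries of $\bx$ and $\by$. Extend each $K_j$ by zero to $\R\times\R$, restrict it to $Z\times Z$, and apply Lemma~\ref{Lapprox}. The resulting kernels $K_j^{(n)}$ are $\TP^{(k_j)}$ on $X\times Y$, and they are symmetric in the symmetric case. So $\det F[\bK^{(n)}][\bx;\by]>0$. Applying \eqref{Elimit} to each entry gives $\det F^+[\bK][\bx;\by]\geq0$.

(3) For $\bt>\mathbf{0}$ and $0<\lambda<1$, the definition of $F^+$ and part (1) give $F^+(\lambda\bt)\leq F(\bt)\leq F^+(\bt)$. Let $\lambda\to1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TTP}]
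Let $F$ be a $\TP$ transform. By Proposition~\ref{Ptransfer}, $F^+$ is one of the functions in Theorem~\ref{TTN}. All of these are continuous on $(0,\infty)^p$, so $F=F^+$ there. On this set the factors $h_0$ equal $1$, and $F$ is not constant because it is jointly increasing. What remains is exactly the list in Theorem~\ref{TTP}.

Conversely, for $\cN=2$ we raise the strict inequalities $a_{11}a_{22}>a_{12}a_{21}>0$ to the powers $\alpha_j>0$ and multiply over $j\in J$. The case $\cN=3$ is Lemma~\ref{L3}, and the case $\cN\geq4$ is immediate.
\end{proof}

\section{Transforms of symmetric totally nonnegative kernels}\label{SSTN}

Proposition~\ref{Ptests} already contains the necessary conditions. For the converse we need a theorem of FitzGerald--Horn \cite{FH}, which we prove by their method.

\begin{lemma}\label{LFH}
Let $m\geq2$ and $\alpha\geq m-2$, and let $A$ be a positive definite $m\times m$ matrix with positive entries. Then $A^{\circ\alpha}$ is positive semidefinite, and it is positive definite if $\alpha>0$.
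\end{lemma}

\begin{proof}
The case $m=2$ is clear. Let $m\geq3$, so that $\alpha\geq1$. After a congruence by a positive diagonal matrix, $A=\one+(0\oplus B)$, where the Schur complement $B$ is positive definite. The corresponding Schur complement in $A^{\circ\alpha}$ is
\[
(\one+B)^{\circ\alpha}-\one=\alpha\int_0^1B\circ(\one+\lambda B)^{\circ(\alpha-1)}\,d\lambda.
\]
For $0<\lambda\leq1$, the matrix $\one+\lambda B$ is positive definite with positive entries. By induction and the Schur product theorem, the integrand is positive semidefinite. It is continuous in $\lambda$ and equals $B$ at $\lambda=0$, so the integral is positive definite.
\end{proof}

The next lemma is known \cite[Propositions 4.2 and 5.6, Theorem 5.2]{FJS}, and it follows quickly from what we have proved.

\begin{lemma}\label{Lsym}
The following matrices are $\TP$:
\begin{enumerate}
\item $A_1^{\circ\alpha_1}\circ\cdots\circ A_q^{\circ\alpha_q}$, if $q\geq1$, the $A_j$ are symmetric $3\times3$ $\TP$ matrices, and all $\alpha_j\geq1$;
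\item $A^{\circ\alpha}$, if $A$ is a symmetric $4\times4$ $\TP$ matrix and $\alpha\geq2$.
\end{enumerate}
Both statements also hold with $\TN$ in place of $\TP$.
\end{lemma}

\begin{proof}
Minors of order at most $2$ are positive as in the proof of Theorem~\ref{TTP}, and those of order $3$ in (2) are positive by Lemma~\ref{L3}. A symmetric $\TP$ matrix is positive definite, so the full determinants are positive by Lemma~\ref{LFH} and the Schur product theorem. The $\TN$ statements follow by taking limits, using Lemma~\ref{Lapprox}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TSTN}]
Put $\cM:=\min\{|X|-1,l\}$. Then $\cM=\cN-1$ if $|X|=\cN<\infty$, and $\cM=\cN$ otherwise. A test tuple of size $m\leq|X|$ extends by zero to a tuple of symmetric kernels on $X\times X$. Hence every symmetric $\TN$ transform is $(\cM,\cN)$-admissible, and Proposition~\ref{Ptests} applies.

\smallskip
(4) Here $\cM=\cN$ or $\cM\geq4$, so the proposition yields the list in Theorem~\ref{TTN}. Conversely, each function on that list is a $\TN$ transform, and hence a symmetric one.

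\smallskip
(2), (3) Here $(\cM,\cN)$ is $(2,3)$ or $(3,4)$, and the proposition yields the stated lists. The converse is Lemma~\ref{Lsym}, the constants and the functions $ct_j$ being trivial.

\smallskip
(1) Necessity is Proposition~\ref{Ptests}(1). Conversely, let $F$ have the stated properties. We first check that $\bs\leq\bt$ implies $F(\bs)\leq F(\bt)$. Write $\bs=\bq\bt$ with $\bq\in[0,1]^p$, and put $a_n:=F(\bq^n\bt)$ for $n\geq0$, where $\bq^0=\one$. Mid-convexity gives $a_n^2\leq a_{n-1}a_{n+1}$ for $n\geq1$, and joint monotonicity gives $a_n\leq F(\bt+\one)$. If $a_1>a_0$, then $a_0>0$ and $a_{n+1}/a_n\geq a_1/a_0>1$ for all $n$, which is impossible for a bounded sequence. So $a_1\leq a_0$, as claimed.

Now take inputs $\left(\begin{smallmatrix}t_j&s_j\\s_j&t_j'\end{smallmatrix}\right)$. For each $j$ with $k_j=1$, we may replace the $j$th input by $\left(\begin{smallmatrix}2&1\\1&2\end{smallmatrix}\right)$ without changing the output. Then $\bs\leq\sqrt{\bt\bt'}$, so
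\begin{equation}\label{E2}
F(\bs)^2\leq F(\sqrt{\bt\bt'})^2\leq F(\bt)F(\bt').
\end{equation}
Thus $F$ is a symmetric $\TN$ transform.

For continuity, fix $\bt>\mathbf{0}$ and put $\psi(u):=F(e^u\bt)$. This function is non-decreasing and satisfies $\psi(\eps)^2\leq\psi(-\eps)\psi(3\eps)$. Letting $\eps\to0^+$ gives $\psi(0^+)\leq\psi(0^-)$, so $\psi$ is continuous at $0$. On the neighborhood $\{\bs:e^{-\eps}\bt\leq\bs\leq e^\eps\bt\}$ of $\bt$, the values of $F$ lie between $\psi(-\eps)$ and $\psi(\eps)$. Hence $F$ is continuous at $\bt$.
\end{proof}

\section{Transforms of symmetric totally positive kernels}\label{SSTP}

The last theorem needs no further tools.

\begin{proof}[Proof of Theorem~\ref{TSTP}]
Let $F$ be a symmetric $\TP$ transform. By Proposition~\ref{Ptransfer}, $F$ is jointly increasing and $F^+$ is one of the functions in Theorem~\ref{TSTN}. Each of these is continuous on $(0,\infty)^p$, so $F=F^+$ there. In particular, $F$ is a nonconstant restriction of such a function. This proves necessity in all three parts.

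For the converse in (1), make the replacement described before \eqref{E2}. Now $\bs<\sqrt{\bt\bt'}$, so the first inequality in \eqref{E2} is strict because $F$ is jointly increasing. The converse in (2) is Lemma~\ref{Lsym}, the functions $ct_j$ being trivial. The converse in (3) follows from Theorem~\ref{TTP}.
\end{proof}

\end{document}
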